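# A short proof of the Tudor–Yoshida expansion for Wiener functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudor and Yoshida proved an Edgeworth expansion of arbitrary order, in polynomially weighted total variation, for vector-valued Wiener functionals. We give a short proof that needs no Fourier inversion and no decay estimates for characteristic functions. The localized law and the Edgeworth density satisfy the same differential equation up to small errors. The Gaussian $L^1$ Poincaré inequality and an interpolation inequality then bound their difference. The argument gives a non-asymptotic estimate under weaker hypotheses. It also gives the local expansion, together with two derivatives.

## 1. The theorem

### Notation

We work with an isonormal Gaussian process over a Hilbert space $H$. Let $D$ be the Malliavin derivative, $L$ the Ornstein–Uhlenbeck generator and $L^{-1}$ its pseudo-inverse. Write $\|\cdot\|_{m,s}$ for the norm of $\mathbb D^{m,s}$, and put $\mathbb D^{m,\infty}=\bigcap_{s>1}\mathbb D^{m,s}$. Euclidean norms of vectors and tensors are written $|\cdot|$.

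Let $F=(F_1,\dots,F_d)$ be centered, with law $\mu$. For words $I=i_1\cdots i_n$ in the letters $1,\dots,d$, of length $|I|=n$, define the Gamma factors recursively by
$$
\Gamma_i=F_i,\qquad V_I=D(-L)^{-1}\Gamma_I,\qquad \Gamma_{Ij}=\langle DF_j,V_I\rangle_H .
$$
Put $\widetilde\Gamma_I=\Gamma_I-\mathbb E\Gamma_I$, $\Gamma^{(n)}=(\Gamma_I)_{|I|=n}$ and $z_I=z_{i_1}\cdots z_{i_n}$.

Fix integers $p\ge1$ and $k\ge0$, and a symmetric positive definite matrix $C$. Let $\phi$ be the density of $\mathcal N(0,C)$. The Edgeworth density is
$$
f=\sum_{j=0}^k\frac{K(-\partial)^j}{j!}\,\phi,
\qquad\text{where}\quad
K(z)=\sum_{2\le|I|\le p+1}\frac{\mathbb E\Gamma_I}{|I|}\,z_I-\frac12\,z\cdot Cz .
$$
This is the density $f_{N,p,\mathsf k}$ of [TY], because $K(\mathrm i\lambda)=\int_0^1\mathsf P_N(\theta,\lambda)\,d\theta$ in the notation used there. Finally, set
$$
\kappa_2=|\mathbb E\Gamma^{(2)}-C|,\qquad \kappa_j=|\mathbb E\Gamma^{(j)}|\quad(j\ge3),\qquad \kappa=\kappa_2+\dots+\kappa_{p+1}.
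$$

**Theorem 1** (Tudor–Yoshida [TY, Theorem 1]). *Let $F$ depend on $N\in\mathbb N$. Suppose that, for some $a,q,q_0,\xi>0$ and integers $\ell\ge\ell_1$, the following hold.*

- **(A1)** *For every $s>1$, $\ \sup_N\|F\|_{\ell+1,s}<\infty$ and $\|\Gamma^{(2)}-C\|_{\ell,s}=O(N^{-a})$.*
- **(A2)** *For some $r>1$, $\ \|\widetilde\Gamma^{(p+1)}\|_{\ell_1,r}=O(N^{-q})$ and $\|\widetilde\Gamma^{(p+1)}\|_{r}=o(N^{-q})$.*
- **(A3)** *$q_0(k+1)>q$, $\ \xi(\ell-d)>q$, $\ \ell_1>p+1+d$, and $\kappa_j=O(N^{-q_0-j\xi})$ for $2\le j\le p+1$.*

*Then, for every $b\ge0$, with the supremum taken over measurable $g$,*
$$
\sup_{|g(x)|\le(1+|x|)^b}\Big|\mathbb E\,g(F)-\int_{\mathbb R^d} g f\,dx\Big|=o(N^{-q}).
$$

In [TY], (A1) allows a limit matrix $C_1$ with symmetric part $C$, and (A3) uses the symmetrization of $\Gamma^{(2)}$. The hypotheses are the same as ours. Indeed, $\mathbb E\Gamma^{(2)}=\operatorname{Cov}F$ by (M3) below, so $\mathbb E\Gamma^{(2)}$ is symmetric and $C_1=C$.

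### Previous work

The proof in [TY] is the only proof of Theorem 1 that I know. It interpolates between a truncated characteristic function and the Gaussian one, and solves an ODE in the interpolation parameter. It estimates all frequency derivatives of the remainder in two ranges of that parameter. It then splits frequency space at $|\lambda|=N^\xi$, inverts the Fourier transform to obtain a local expansion, and integrates that expansion.

The link between Gamma factors and cumulants is due to Nourdin and Peccati [NP], following Barbour [B], and to Noreddine and Nourdin [NN] for vectors. Campese [C] obtained one-term multivariate expansions.

Mansanarez, Poly and Swan [MPS] proved total variation expansions of every order for scalar variables in a fixed Wiener chaos, with no assumption like (A2). Mansanarez [M] extended these to finite sums of chaoses. Ebina, Nourdin and Peccati [ENP] found optimal Sobolev rates for the Gaussian approximation of densities on a fixed chaos, and Chen, Chen and Liu [CCL] treated vectors. These four papers concern Wiener chaoses and do not contain Theorem 1.

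### What is new

We give a direct proof of the following inequality.

**Theorem 2.** *Let $1\le p\le\ell_1\le\ell$, $k\ge0$, $r>1$ and $b\ge0$. Let $\delta$ be half the smallest eigenvalue of $C$. Every centered $F\in\mathbb D^{\ell+1,\infty}(\mathbb R^d)$ satisfies*
$$
\begin{aligned}
\int(1+|x|)^b\,|\mu-f|(dx)\ \lesssim\ &\|\widetilde\Gamma^{(p+1)}\|_r^{1-p/\ell_1}\,\|\widetilde\Gamma^{(p+1)}\|_{\ell_1,r}^{p/\ell_1}+\kappa^{k+1}\\
&+\sum_{j=1}^p\kappa_{j+1}^{\ell/j}+\mathbb P\big(|\Gamma^{(2)}-C|>\delta/2\big)^{1/2}.
\end{aligned}
$$

Throughout, the constant in $\lesssim$ depends only on $d$, $C$, the indices and exponents involved, and upper bounds for the norms $\|F\|_{\ell+1,s}$.

**Theorem 2 implies Theorem 1.** Each of the four terms is $o(N^{-q})$:

- The first is $o(N^{-q})$ by (A2), since $p<\ell_1$.
- The second is $O(N^{-q_0(k+1)})$.
- The third is $O(N^{-\xi\ell})$.
- The fourth decays faster than every power of $N$, by (A1) and Markov's inequality. ∎

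This deduction uses only $\ell_1>p$ and $\xi\ell>q$, so the dimension disappears from (A3). It also uses the convergence $\Gamma^{(2)}\to C$ only in the spaces $L^s$, without derivatives.

The Gamma recursion, the cut-off and Malliavin's integration by parts are common to this proof and that of [TY]. The new point is that all the Fourier analysis can be replaced by a comparison argument. Consider the vector-valued operator
$$
A=x+C\nabla ,
$$
which is the adjoint of Stein's operator and satisfies $A\phi=0$. Both $f$ and the localized law solve $Au=(\nabla K)(-\partial)u$ up to small errors. Poincaré's inequality inverts $A$. The right side has small coefficients, and interpolation absorbs it.

## 2. Tools

### Malliavin calculus

We use only the following textbook facts [N, Chapter 1].

- **(M1)** The product and chain rules for $D$, combined with Hölder's inequality.
- **(M2)** Meyer's theorems: for $1<s<\infty$, one has $\|G\|_{m,s}\asymp\|(1-L)^{m/2}G\|_s$, and $L^{-1}$ is bounded on $L^s$.
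- **(M3)** Duality: $\mathbb E[Y(X-\mathbb EX)]=\mathbb E\langle DY,D(-L)^{-1}X\rangle$ if $Y\in\mathbb D^{1,s}$ for some $s>1$ and $X$ has all moments.
- **(M4)** Locality: the Malliavin derivatives of $G$ vanish almost surely on $\{G=0\}$.

The operator $(1-L)L^{-1}=L^{-1}-1+\mathbb E$ is bounded on $L^s$. So (M2) shows that $L^{-1}$ is bounded from $\mathbb D^{m,s}$ to $\mathbb D^{m+2,s}$. Induction on $|I|$ then gives
$$
\|\Gamma_I\|_{\ell,s}+\|V_I\|_{\ell,s}\lesssim1\qquad(s>1). \tag{1}
$$
In particular, $\kappa\lesssim1$.

### Two classical inequalities on $\mathbb R^d$

Let $w(x)=(1+|x|)^b$. For a signed measure $u$, put
$$
[u]_m=\sum_{|\alpha|\le m}\int w\,d|\partial^\alpha u| .
$$
Derivatives are distributional, and $[u]_m=\infty$ if one of them is not a measure. We identify a function with the measure having that density. For vectors, we sum over components.

The first inequality below is of Landau–Kolmogorov type. The second is a weighted Gaussian $L^1$ Poincaré inequality, proved by the rotation argument of Maurey and Pisier [P].

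**Lemma 3.**

(a) *If $m\ge1$, $0\le j\le m$ and $[u]_m<\infty$, then $[u]_j\lesssim[u]_0^{1-j/m}[u]_m^{j/m}$.*

(b) *If $[u]_0<\infty$, then $[u]_0\lesssim[Au]_0+|u(\mathbb R^d)|$.*

*Proof.* We may assume that $u$ is smooth. Indeed, let $\eta$ be a smooth probability density supported in the ball of radius $\epsilon$. Then $[u*\eta]_m\le(1+\epsilon)^b[u]_m$, and $[u]_m\le\liminf_{\epsilon\to0}[u*\eta]_m$. Moreover, $A(u*\eta)=(Au)*\eta+u*(x\eta)$, and $[u*(x\eta)]_0=O(\epsilon)$.

(a) Let $0<t\le1$ and $|y|\le1$. Translations of length at most $1$ increase $[\,\cdot\,]_0$ by at most a factor $2^b$. So Taylor's formula for $u(\cdot+ty)$ gives
$$
\Big[\sum_{|\alpha|<m}\frac{y^\alpha}{\alpha!}\,t^{|\alpha|}\partial^\alpha u\Big]_0\lesssim[u]_0+t^m[u]_m .
$$
The coefficients of a polynomial in $y$ of degree less than $m$ are fixed linear combinations of its values at finitely many points of the unit ball. Hence $t^j[u]_j\lesssim[u]_0+t^m[u]_m$. For $u\ne0$, take $t^m=[u]_0/[u]_m$.

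(b) Write $u=v\phi$, so that $Au=\phi\,C\nabla v$. Let $X,Y$ be independent with density $\phi$, and put
$$
X_t=X\cos t+Y\sin t,\qquad Y_t=\tfrac{d}{dt}X_t=-X\sin t+Y\cos t .
$$
The pair $(X_t,Y_t)$ has the same law as $(X,Y)$. Also $|X|\le|X_t|+|Y_t|$, so $w(X)\le w(X_t)w(Y_t)$. Since $u(\mathbb R^d)=\mathbb Ev(Y)$,
$$
\begin{aligned}
[u-u(\mathbb R^d)\phi]_0&\le\mathbb E\big[w(X)\,|v(X)-v(Y)|\big]\\
&\le\int_0^{\pi/2}\mathbb E\big[w(X_t)|\nabla v(X_t)|\;w(Y_t)|Y_t|\big]\,dt\\
&=\frac\pi2\,\mathbb E\big[w(Y)|Y|\big]\int w\,|C^{-1}Au|\,dx .\qquad∎
\end{aligned}
$$

## 3. Proof of Theorem 2

For an integrable random variable $G$, let $\rho(G)$ be the signed measure defined by
$$
\int h\,d\rho(G)=\mathbb E[G\,h(F)] .
$$
Thus $\mu=\rho(1)$. By Hölder's inequality, $[\rho(G)]_0\le\mathbb E[|G|w(F)]\lesssim\|G\|_s$ for every $s>1$.

Let $G\in\mathbb D^{1,s}$ with $s>1$. Apply (M3) with $X=\Gamma_I$ and $Y=G\,h(F)$, where $h$ is smooth and bounded with bounded derivatives. This gives
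$$
\rho(G\widetilde\Gamma_I)=\rho(\langle DG,V_I\rangle)-\sum_{j=1}^d\partial_j\,\rho(G\Gamma_{Ij}). \tag{2}
$$
This one identity supplies both the regularity and the differential equation.

### Step 1. Regularity

Let $\Omega_0=\{|\Gamma^{(2)}-C|\le\delta\}$. We claim that
$$
[\rho(G)]_m\lesssim\|G\|_{m,s}\qquad\text{if } m\le\ell,\ s>1,\text{ and }G\in\mathbb D^{m,s}\text{ vanishes off }\Omega_0. \tag{3}
$$

All matrices within distance $\delta$ of $C$ are invertible. Extend inversion from this closed ball to a smooth compactly supported map on all matrices, and let $\Theta$ be its value at $\Gamma^{(2)}$. Then $\Theta\Gamma^{(2)}=\mathrm{Id}$ on $\Omega_0$. By (1), $\|\Theta\|_{\ell,s}\lesssim1$ for all $s$.

Use (2) with $I=i$ and with $G\Theta_{ji}$ in place of $G$, and sum over $i$. The result is
$$
\partial_j\rho(G)=\rho(T_jG),\qquad T_jG=\sum_i\big(\langle D(G\Theta_{ji}),V_i\rangle-G\Theta_{ji}F_i\big).
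$$
By (M4), $T_jG$ again vanishes off $\Omega_0$. By (M1) and (1), $\|T_jG\|_{m-1,s'}\lesssim\|G\|_{m,s}$ for $1<s'<s$. Iterating up to $m$ times proves (3).

Now fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$. Put
$$
\Psi=\psi\big(|\Gamma^{(2)}-C|^2/\delta^2\big),\qquad \tau=\mathbb P(\Psi\ne1)^{1/2}.
$$
Then $\tau$ is at most the last term in Theorem 2, and
$$
\Psi=0\ \text{ off }\Omega_0,\qquad \|\Psi\|_{\ell,s}\lesssim1\ \text{ for all }s>1. \tag{4}
$$
By (M4) and Hölder's inequality,
$$
\|1-\Psi\|_{\ell,3/2}\lesssim\tau\,\|1-\Psi\|_{\ell,6}\lesssim\tau. \tag{5}
$$
In particular, $[\mu-\rho(\Psi)]_0\lesssim\tau$. It remains to bound
$$
u=\rho(\Psi)-f .
$$
From (3), (4), $\kappa\lesssim1$ and $\int f=1$, we already know that
$$
[u]_\ell\lesssim1,\qquad |u(\mathbb R^d)|=1-\mathbb E\Psi\le\tau. \tag{6}
$$

### Step 2. The equation for the law

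Start from $x_i\rho(\Psi)=\rho(\Psi\widetilde\Gamma_i)$. Apply (2) $p$ times with $G=\Psi$, each time splitting the new Gamma factor into its mean and its centered part. This gives
$$
A\rho(\Psi)=Q(-\partial)\rho(\Psi)+R, \tag{7}
$$
where
$$
\begin{aligned}
Q_i(z)&=\sum_{1\le|J|\le p}(\mathbb E\Gamma_{iJ})\,z_J-(Cz)_i,\\
R_i&=\sum_{0\le|J|<p}(-\partial)_J\,\rho(\langle D\Psi,V_{iJ}\rangle)+\sum_{|J|=p}(-\partial)_J\,\rho(\Psi\widetilde\Gamma_{iJ}).
\end{aligned}
$$

We bound $[R]_n$ for $0\le n\le\ell_1-p$. Only $n=0$ is needed for Theorem 2. Every argument of $\rho$ in $R$ vanishes off $\Omega_0$, so (3) applies. For the first sum, (1) and (5) give
$$
[\rho(\langle D\Psi,V_{iJ}\rangle)]_{\ell-1}\lesssim\|\langle D\Psi,V_{iJ}\rangle\|_{\ell-1,4/3}\lesssim\tau .
$$
For the second sum, (3) with an exponent $s\in(1,r)$ and (4) give
$$
[\rho(\Psi\widetilde\Gamma_{iJ})]_m\lesssim\|\widetilde\Gamma^{(p+1)}\|_{m,r}\qquad\text{for } m=0\text{ and }m=\ell_1 .
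$$
Interpolating between these two bounds with Lemma 3(a), we obtain
$$
[R]_n\lesssim\tau+\Delta_n,\qquad
\Delta_n:=\|\widetilde\Gamma^{(p+1)}\|_r^{1-(n+p)/\ell_1}\,\|\widetilde\Gamma^{(p+1)}\|_{\ell_1,r}^{(n+p)/\ell_1}. \tag{8}
$$

### Step 3. The equation for $f$

First we check that $Q=\nabla K$. This is the cumulant identity of [NP, NN], and it follows from (7).

The derivation of (7) is also valid with $1$ in place of $\Psi$. Test that version against $e^{\mathrm i\lambda\cdot x}$, and write $M(\lambda)=\mathbb Ee^{\mathrm i\lambda\cdot F}$. Since $\widetilde\Gamma_{iJ}$ is centered, $\mathbb E[\widetilde\Gamma_{iJ}e^{\mathrm i\lambda\cdot F}]=O(|\lambda|)$. Hence
$$
-\mathrm i\,\nabla\log M(\lambda)=\mathrm iC\lambda+Q(\mathrm i\lambda)+O(|\lambda|^{p+1})\qquad(\lambda\to0).
$$
A Taylor polynomial of a smooth gradient field is a gradient, so $Q$ is a gradient. Its potential is $\int_0^1z\cdot Q(tz)\,dt=K(z)$.

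For any polynomial $P$, Leibniz's rule gives
$$
A\,P(-\partial)=P(-\partial)A+(\nabla P)(-\partial).
$$
Take $P=\sum_{j\le k}K^j/j!$, for which $\nabla P=Q\,(P-K^k/k!)$. Since $A\phi=0$, we get
$$
Af=Q(-\partial)f-S,\qquad S=\frac1{k!}(QK^k)(-\partial)\phi. \tag{9}
$$
All coefficients of $Q$ and $K$ are $O(\kappa)$, so $[S]_n\lesssim\kappa^{k+1}$ for every $n$.

### Step 4. Subtract and absorb

By (7) and (9),
$$
Au=Q(-\partial)u+R+S .
$$
The coefficients of $Q$ in degree $j$ are $O(\kappa_{j+1})$. With $\varepsilon_n=\tau+\Delta_n+\kappa^{k+1}$, it follows from (8) that
$$
[Au]_n\lesssim\varepsilon_n+\sum_{j=1}^p\kappa_{j+1}[u]_{n+j}\qquad(0\le n\le\ell_1-p). \tag{10}
$$
Take $n=0$ and use both parts of Lemma 3, together with (6):
$$
[u]_0\ \lesssim\ \tau+[Au]_0\ \lesssim\ \varepsilon_0+\sum_{j=1}^p\kappa_{j+1}\,[u]_0^{\,1-j/\ell}.
$$
The number $[u]_0$ is finite, and it is at most a constant times the largest term on the right. So either $[u]_0\lesssim\varepsilon_0$, or $[u]_0\lesssim\kappa_{j+1}^{\ell/j}$ for some $j$. Therefore
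$$
[\mu-f]_0\lesssim\tau+[u]_0\lesssim\Delta_0+\kappa^{k+1}+\sum_{j=1}^p\kappa_{j+1}^{\ell/j}+\tau .
$$
This proves Theorem 2, and hence Theorem 1. ∎

## 4. The local and reduced expansions

The other general expansions in [TY] follow from the same estimates. Nothing in this section is needed for Theorem 1.

### The local expansion

Tudor and Yoshida use the cut-off
$$
\Psi_N=\psi\big(K_*N^{2a'}|\Gamma^{(2)}-C|^2\big),\qquad K_*>0,\quad 0<a'<a,
$$
where the range of $a'$ is implicit in their text. Their Proposition 1 is the case $\alpha=0$ of the following statement.

**Proposition 4.** *Assume (A1)–(A3). For large $N$, the measure $\rho(\Psi_N)$ has a $C^2$ density $p_N^\Psi$. For all $b\ge0$ and $|\alpha|\le2$,*
$$
\sup_x\,(1+|x|)^b\,\big|\partial^\alpha(p_N^\Psi-f)(x)\big|=o(N^{-q}).
$$

*Proof.* The variable $\Psi_N$ is a fixed smooth compactly supported function of $N^{a'}(\Gamma^{(2)}-C)$, and the latter is $O(N^{a'-a})$ in every $\mathbb D^{\ell,s}$. So (4) holds for large $N$, and $\tau=\mathbb P(\Psi_N\ne1)^{1/2}$ decays faster than every power of $N$. The estimates of Section 3 in terms of $\tau$ used only (4) and $0\le\Psi\le1$. They therefore apply to $u=\rho(\Psi_N)-f$.

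Write $[u]_{n,b}$ to display the weight. We show by induction on $n\le d+2$ that
$$
[u]_{n,b}=o(N^{-q})\quad\text{for every } b\ge0 .
$$
Step 4 gives the case $n=0$. Suppose that the claim holds for some $n\le d+1$, and note that $n+p<\ell_1$.

Use in turn the identity $C\nabla u=Au-xu$, the bound (10), Lemma 3(a) for the derivatives of $u$ of order at most $n$, and Young's inequality:
$$
\begin{aligned}
[u]_{n+1,b}&\lesssim[u]_{n,b+1}+[Au]_{n,b}\\
&\lesssim[u]_{n,b+1}+\varepsilon_n+\sum_{j=1}^p\kappa_{j+1}[u]_{n,b}^{1-j/(\ell-n)}\\
&\lesssim[u]_{n,b+1}+\varepsilon_n+\sum_{j=1}^p\kappa_{j+1}^{(\ell-n)/j}.
\end{aligned}
$$
The first term is $o(N^{-q})$ by induction. The second is $o(N^{-q})$ by (A2) and (A3), because $n+p<\ell_1$. Since $j\le\ell-n$, we have
$$
(j+1)(\ell-n)/j\ \ge\ \ell-n+1\ \ge\ \ell-d .
$$
So the sum is $O(N^{-\xi(\ell-d)})=o(N^{-q})$. This completes the induction.

Finally, apply the elementary bound $\sup|g|\le\int|\partial_1\cdots\partial_dg|$, valid on $W^{d,1}(\mathbb R^d)$, to $g=(1+|x|^2)^{b/2}v$. It gives $\sup w|v|\lesssim[v]_{d,b}$ for smooth $v$. Take for $v$ the mollifications of the derivatives of $u$. Since $\ell\ge d+3$, (6) shows that the mollifications of $u$ are bounded in $C^3$, so $u$ has a $C^2$ density. For $|\alpha|\le2$ we obtain
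$$
\sup w\,|\partial^\alpha u|\lesssim[u]_{d+2,b}=o(N^{-q}).\qquad∎
$$

### The reduced expansions

Theorems 2 and 3 of [TY] assume (A1), (A2), and expansions of the means $\mathbb E\Gamma_I$ in powers of $N$ up to $o(N^{-q})$. They replace $f$ by the density $\widetilde f$ obtained by inserting these expansions and discarding the terms that are $o(N^{-q})$. Thus $f-\widetilde f$ is a linear combination of finitely many fixed derivatives of $\phi$, with coefficients $o(N^{-q})$. It suffices to check that the two terms involving $\kappa$ and the $\kappa_j$ in our Theorem 2 are $o(N^{-q})$.

- Their condition [B] gives $\kappa_j=O(N^{-q_0-j\xi})+o(N^{-q})$, together with the numerical inequalities of (A3). Both terms are then $o(N^{-q})$, because $k+1\ge1$ and $\ell/j\ge1$. This proves their Theorem 2.

- Their condition [C] has $p\ge2$ and $q=(p-1)\gamma$. It gives $\kappa_2=O(N^{-\gamma})$ and $\kappa_j=O(N^{-(j-2)\gamma})$ for $3\le j\le p+1$. With $k=p-1$, the two terms are $O(N^{-p\gamma})$ and $O(N^{-\ell\gamma/2})$. So their Theorem 3 holds whenever $\ell>2(p-1)$ and $\ell\ge\ell_1>p$. The conditions in [TY] are $\ell>3(p-1)+d$ and $\ell\ge\ell_1>p+1+d$.
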